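\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Iterated Duals of Bimodules and the Length of Self-Injective Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Two functors form a \emph{Frobenius pair} when each is right adjoint to
the other \cite{Morita,CGN}. The known descriptions of such pairs have
two parts, a finiteness condition and an isomorphism with a dual. This
is so for rings \cite{Morita}, for coalgebras \cite{CGN}, and for
corings in the work of M.~Zarouali-Darkaoui
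\cite[Theorem 4.1, Corollary 4.5]{Z}. That work obtains sharper results
when finitely generated left and right comodules are in duality, as
happens for flat corings over quasi-Frobenius (QF) rings
\cite[Section 3]{Z}. One may ask how much of the finiteness is already
forced by the isomorphism. For a vector space the answer is all of it,
by the theorem of Erd\H{o}s and Kaplansky. For a bimodule over division
rings this argument breaks down, since it computes the \emph{left}
dimension of the dual from the \emph{right} dimension of the bimodule.

This difficulty underlies a long-standing problem on QF rings.
B.~Osofsky proved that a perfect ring which is self-injective on both
sides is QF \cite{Osofsky}. \emph{Faith's conjecture} \cite{Faith,NY},
in its semiprimary form, says that one side is enough: a semiprimary
right self-injective ring $R$ should have finite length as a right
module. It holds if $R$ is countable \cite{Lawrence}, if the second
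socle is finitely generated \cite{CH}, and if the simple modules are
countably generated over a central subring \cite{Iovanov}. P.~Ara,
W.~K.~Nicholson and M.~F.~Yousif \cite{ANY} showed that a suitable
infinite-dimensional bimodule over a division ring would give a
counterexample. The conjecture is still treated as open in
\cite{GSPK,PD}.

Let $\kappa$ be the length of $R_R$, regarded as a cardinal. If $\kappa$
is infinite, a count of elements gives $|R|\geq 2^\kappa$, which
excludes no value of $\kappa$. As far as we know, no infinite value had
been excluded without further assumptions on $R$. Our main result
(Theorem \ref{ring}) is the following.

\begin{main}
Let $R$ be a semiprimary right self-injective ring whose right length
$\kappa$ is smaller than every measurable cardinal. Then either
$\kappa\leq\aleph_0$, or $\kappa$ is singular and
$2^\kappa=\kappa^{\aleph_0}$. In the second case $|R|=2^\kappa$ if $R$
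is indecomposable.
\end{main}

Nothing is assumed about the characteristic, the centre, the index of
nilpotence of the radical, or the residue division rings. For example,
if the radical is generated as a right ideal by fewer than
$\aleph_\omega$ elements, or if $|R|<2^{\aleph_\omega}$, then every
right ideal of $R$ is countably generated (Corollary \ref{countable}).
We do not settle Faith's conjecture. The case $\kappa=\aleph_0$ remains
open, and so do the singular cardinals allowed by the theorem and the
cardinals from the first measurable one onwards.

The proof rests on a theorem about four consecutive duals of a bimodule
(Theorem \ref{string}), and has two steps. We first show that if these
duals are small, then in a suitable bimodule every single scalar acts
locally finitely. As a result the stabilizer of any subspace is a
division ring. We then use these stabilizers to cover a subspace of the
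dual by few sets, each determined by few coordinates, and we escape all
of them by a transfinite diagonal argument. The first step adapts
methods of Specker, \L o\'s and Chase for maps defined on direct
products (see \cite{Chase} and \cite[Chapter III]{EM}). Counting
arguments for self-injective rings go back to \cite{Osofsky,Lawrence}.

Section \ref{notations} fixes the notation. Section \ref{algebraic}
contains the first step and Section \ref{stable} the second. We apply
the results to Frobenius pairs, ring extensions and corings in Section
\ref{frobenius}, and to self-injective rings in Section \ref{rings}.

\section{Basic notations}\label{notations}

The letters $E$ and $F$ stand for division rings. Unless we say
otherwise, the words subspace, basis, linear and dimension refer to the
\emph{right} structure of a bimodule. If $V$ is an $F$--$E$-bimodule,
then $V^*=\Hom_E(V,E)$ is an $E$--$F$-bimodule, with
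\[
(e\psi f)(v)=e\,\psi(fv).
\]
Thus $\dim V$ is taken over $E$, and $\dim V^*$ over $F$. For
$X\subseteq V$ put $X^\perp=\{\psi\in V^*\mid\psi(X)=0\}$. A left
$E$-subspace of $V^*$ is \emph{open} if it contains $X^\perp$ for some
finite $X$. It then has finite left codimension, and it equals $A^\perp$
for a unique finite-dimensional subspace $A$ of $V$.

An element $f\in F$ is \emph{locally finite} on $V$ if, for each
$v\in V$, the vectors $f^nv$ $(n\geq0)$ span a finite-dimensional
subspace. We call $V$ \emph{algebraic} if every $f\in F$ is locally
finite on $V$.

We use the theorem of Erd\H{o}s and Kaplansky
\cite[Chapter IX]{Jacobson} in the following form: for an infinite set
$I$, the vector space $E^I$ has dimension $|E|^{|I|}$.

Measurable cardinals are uncountable by convention. A cardinal $\kappa$
is smaller than every measurable cardinal exactly when all countably
complete ultrafilters on sets of cardinality at most $\kappa$ are
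principal. This holds for all $\kappa$ below the first strongly
inaccessible cardinal, and for all $\kappa$ if there is no measurable
cardinal.

\section{Algebraic bimodules}\label{algebraic}

In this section $\kappa$ is an infinite cardinal smaller than every
measurable cardinal, and $|E|,|F|>\kappa$. A right vector space is
\emph{small} if its dimension is at most $\kappa$. In particular
$E^{\mathbb N}$ and $F^{\mathbb N}$ are not small. An element $c\in F$
is \emph{bounded} if $F$ is small as a right vector space over the
centralizer of $c$. We give two criteria for local finiteness. The first
uses an unbounded element, and the second applies to bounded elements.

\begin{lemma}\label{least}
Let $V$ be an $F$--$E$-bimodule such that $W=V^*$ is small. Then $W$ has
a least open sub-bimodule $W^\circ$, and $W^\circ\subseteq OF$ for every
open left subspace $O$ of $W$.
\end{lemma}

\begin{proof}
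Open sub-bimodules are closed under finite intersections, so it is
enough to exclude a strictly descending sequence $W_n=A_n^\perp$ of
them. Given such a sequence, restriction maps $W$ onto
$(\bigcup_nA_n)^*=\varprojlim W/W_n$. Choose $F$-linear splittings of the
maps $W/W_{n+1}\to W/W_n$. They show that this limit contains
$\prod_nW_n/W_{n+1}$, which is not small. This is a contradiction. The
last assertion holds because $OF$ is an open sub-bimodule.
\end{proof}

The next lemma is a variant of the ultrafilter argument of \L o\'s. A
\emph{filter} of subspaces is a nonempty family closed under finite
intersections and under passing to larger subspaces.

\begin{lemma}\label{filter}
Let $V$ be a small $F$--$E$-bimodule, let $c\in F$, and let $\mathcal F$
be a filter of subspaces of $V$ with the following property.
\begin{enumerate}
\item[$(*)$] If $U_0\subseteq U_1\subseteq\cdots$ are subspaces with
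$cU_n\subseteq U_{n+1}$ and $\bigcup_nU_n\in\mathcal F$, then
$U_n\in\mathcal F$ for some $n$.
\end{enumerate}
Then $\mathcal F$ contains a finite-dimensional subspace.
\end{lemma}

\begin{proof}
Regard $V$ as a right module over the polynomial ring $E[s]$, with
$vs=cv$.

Let $V'\in\mathcal F$ be a submodule, and let
$h:V'\to\bigoplus_{i\in I}M_i$ be a homomorphism with $|I|\leq\kappa$.
We claim that the inverse image of some finite subsum is in
$\mathcal F$. The sets $K\subseteq I$ with
$h^{-1}(\bigoplus_{i\in K}M_i)\in\mathcal F$ form a filter $\mathcal G$,
possibly improper. By $(*)$, if the union of an increasing sequence of
sets is in $\mathcal G$, then so is one of its terms. Let
$X_0,X_1,\dots$ be disjoint subsets of $I$. Applying the last remark to
the sets $I\setminus\bigcup_{m\geq n}X_m$, we see that the complement of
some $X_n$ is in $\mathcal G$. So the Boolean algebra
$\mathcal P(I)/\mathcal G$ has no infinite family of disjoint nonzero
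elements, and is therefore finite. Thus $\mathcal G$ is the intersection
of finitely many ultrafilters
$\{K\mid K\cup(I\setminus X)\in\mathcal G\}$, where $X$ represents an
atom. The same remark shows that they are countably complete, hence
principal. So $\mathcal G$ contains a finite set, as claimed.

Apply the claim to $V\to V\otimes_{E[s]}E(s)$. We obtain a submodule
$V_1\in\mathcal F$ of finite rank. Choose a finitely generated submodule
$A\subseteq V_1$ with $V_1/A$ torsion. A torsion $E[s]$-module is a union
of modules of finite length, so it is the union of the terms of finite
index in its socle series. By $(*)$, there are submodules
$A\subseteq V_2$ such that $A$ is finitely generated,
$V_2\in\mathcal F$, and $V_2/A$ has finite Loewy length $n$. Among all
such pairs choose one with $n$ minimal.

Suppose that $n>0$, and let $B/A$ be the $(n-1)$-st socle of $V_2/A$.
Since $V_2/B$ is semisimple, the claim gives a submodule
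$V_3\in\mathcal F$ containing $B$ with $V_3/B$ finitely generated. Write
$V_3=B+A'$ with $A'\supseteq A$ finitely generated. Then $V_3/A'$ is a
quotient of $B/A$, against the choice of $n$. Hence $V_2=A$ is generated
by a finite-dimensional subspace $U_0$. Now apply $(*)$ to
$U_n=\sum_{i\leq n}c^iU_0$.
\end{proof}

We need some facts about the division ring $F(t)$ of rational functions
in a central variable. Fix $c\in F$, with centralizer $C$, and a
division subring $F_0\subseteq F$ with $|F_0|\leq\kappa$. Put
\[
\tau=t-c,\qquad N=\bigcup_{0\neq q\in F_0[t]}q^{-1}F[t],\qquad
N_k=N\tau^k,\qquad N_\infty=\bigcap_kN_k .
\]
By the Ore condition in $F_0[t]$, the set $N$ is an
$F_0(t)$--$F[t]$-bimodule. Let $N^{(d)}$ be the set of all $q^{-1}p$
with $0\neq q\in F_0[t]$, $p\in F[t]$ and $\deg q,\deg p\leq d$.

\begin{lemma}\label{rational}
\begin{enumerate}[(1)]
\item $N^{(d)}-N^{(d)}\subseteq N^{(2d)}$.
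\item $N^{(d)}\cap N_{d+1}\subseteq N_\infty$.
\item For $0\neq m\in N$, the set $\{y\in F\mid my\in N_1\}$ lies in a
small right $C$-subspace of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q_1,q_2\in F_0[t]$ be nonzero of degree at most $d$. Counting
left dimensions over $F_0$ gives $r_1q_1=r_2q_2$ for some nonzero
$r_1,r_2\in F_0[t]$ of degree at most $d$. Use this common denominator.

(2) First let $y\in F\cap N_1$. Then $qy\in F[t]\tau$ for some nonzero
$q=\sum q_it^i\in F_0[t]$, which means that $\sum q_iyc^i=0$. Hence
\[
qy=\sum_iq_iy(t^i-c^i)=\Big(\sum_i\sum_{j<i}q_it^{i-1-j}yc^j\Big)\tau .
\]
So $y\in Y\tau$, where $Y=\sum_jF_0(t)yc^j\subseteq N$. As $c$ commutes
with $\tau$, we get $Y\subseteq Y\tau$, and thus $y\in N_\infty$.

Since the $N_k$ are left $F_0(t)$-spaces, it remains to treat a
polynomial $p\in N_{d+1}$ of degree at most $d$. We have just done the
case $d=0$. For $d>0$ write $p=p'\tau+y$ with $y\in F$ and
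$\deg p'\leq d-1$. Then $y\in N_1$, so $y\in N_\infty$. It follows that
$p'\in N_d$. By induction $p'\in N_\infty$, and so $p\in N_\infty$.

(3) Identify $F$ with the simple left module $S=F[t]/F[t]\tau$. Its
endomorphisms are the right multiplications by elements of $C$. For
$0\neq r\in F[t]$, the kernel of $r$ on $S$ is
$\Hom_{F[t]}(F[t]/F[t]r,S)$, which has finite dimension over $C$. Write
$m=q^{-1}p$. If $my\in N_1$, then $y$ is in the kernel of $q'p$ for some
nonzero $q'\in F_0[t]$. There are at most $\kappa$ such polynomials
$q'$.
\end{proof}

\begin{proposition}\label{unbounded}
Let $V$ be an $F$--$E$-bimodule such that $V$ and $W=V^*$ are small. If
$F$ has an unbounded element, then the $E$--$F$-bimodule $W^\circ$ is
algebraic.
\end{proposition}

\begin{proof}
Let $c\in F$ be unbounded, and suppose that $a\in E$ is not locally
finite on $W^\circ$. Make $W$ a right $F[t]$-module by $\psi t=a\psi$.
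Then $W^\circ$ is not torsion, so there is an $F[t]$-linear map
$\theta:W\to F(t)$ with $\theta(W^\circ)\neq0$. By Lemma \ref{least},
\begin{equation}\label{nonzero}
\theta(X^\perp)\neq0\quad\text{for every finite }X\subseteq V .
\end{equation}
Since $\theta(W)$ is small, we can choose $F_0$ as above with
$\theta(W)\subseteq N$. Let $\mathcal F$ be the family of subspaces
$U\subseteq V$ with $\theta(U^\perp)\subseteq N_\infty$. It is a filter,
because $(U\cap U')^\perp=U^\perp+U'^\perp$.

We check $(*)$. Suppose that $U=\bigcup_nU_n$ is in $\mathcal F$ and
that no $U_n$ is. We have $(\psi\tau)(v)=a\psi(v)-\psi(cv)$, so
$U_{n+1}^\perp\tau\subseteq U_n^\perp$. We construct increasing integers
$k_n\geq2n+1$ and elements $u_n\in U_{n+k_n}^\perp$ $(n\geq1)$ such that
\begin{equation}\label{avoid}
s_n:=\sum_{i\leq n}\theta(u_i)\tau^{k_i}\ \notin\ N^{(n)}+N_{k_{n+1}} .
\end{equation}
Start with $s_0=0$ and $k_1=3$. Given $s_{n-1}$ and $k_n$, choose
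$u\in U_{n+k_n}^\perp$ with $\theta(u)\notin N_\infty$. Then
$z=\theta(u)\tau^{k_n}$ is not in $N_\infty$, so we can choose
$k_{n+1}\geq k_n+2$ with $z\notin N_{k_{n+1}}$. Suppose that both
$s_{n-1}$ and $s_{n-1}+z$ were in $N^{(n)}+N_{k_{n+1}}$. By Lemma
\ref{rational}(1), $z$ would be congruent modulo $N_{k_{n+1}}$ to some
$\delta\in N^{(2n)}$. Then $\delta\in N_{k_n}\subseteq N_{2n+1}$, so
$\delta\in N_\infty$ by Lemma \ref{rational}(2). This gives
$z\in N_{k_{n+1}}$, which is false. Hence one of the choices $u_n=0$ and
$u_n=u$ satisfies \eqref{avoid}.

For $j\leq k_i$ the functional $u_i\tau^j$ vanishes on $U_i$. So the
series
\[
\sum_{i\geq1}u_i\tau^{k_i}\qquad\text{and}\qquad
\sum_{i>n}u_i\tau^{k_i-k_{n+1}}
\]
have only finitely many nonzero terms at each vector of $U$. Extend
their sums to elements $\psi$ and $\rho_n$ of $W$. Since
$cU\subseteq U$,
\[
\psi-\sum_{i\leq n}u_i\tau^{k_i}-\rho_n\tau^{k_{n+1}}\in U^\perp .
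\]
Therefore $\theta(\psi)-s_n\in N_{k_{n+1}}$ for all $n$. But
$\theta(\psi)\in N^{(n)}$ for large $n$, contradicting \eqref{avoid}.
This proves $(*)$.

By Lemma \ref{filter}, there is a finite-dimensional $A\in\mathcal F$.
Fix a basis $B$ of $V$. For each finite $X\subseteq B$ use
\eqref{nonzero} to choose $\psi_X\in X^\perp$ with
$m_X=\theta(\psi_X)\neq0$. Let $y\in F$. Then $yA$ lies in the span of
some such $X$. Hence $\psi_Xy\in A^\perp$, and $m_Xy\in N_\infty$. We
conclude that
\[
F=\bigcup_X\{y\in F\mid m_Xy\in N_1\}.
\]
There are at most $\kappa$ sets $X$, so Lemma \ref{rational}(3) shows
that $c$ is bounded. This is a contradiction.
\end{proof}

\begin{definition}
Let $P$ be an $F$--$E$-bimodule and $Y$ a right $E$-space. A linear map
$\pi:P\to Y$ is \emph{controlled} if all the functionals $\eta\circ\pi$,
with $\eta\in Y^*$, lie in one small subspace of $P^*$.
\end{definition}

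The restriction of a controlled map to a sub-bimodule is controlled. If
$P^*$ is small, then the identity of $P$ is controlled.

\begin{lemma}\label{coefficients}
Let $P$ be a small $F$--$E$-bimodule, let $\pi:P\to Y$ be controlled,
and let $c\in F$ be bounded. For every $p\in P$, the vectors $\pi(c^np)$
span a finite-dimensional subspace of $Y$.
\end{lemma}

\begin{proof}
Let $C$ be the centralizer of $c$. The functionals $\eta\circ\pi$ lie in
the right $C$-span of at most $\kappa$ elements $\psi_i\in P^*$. Let $B$
be a basis of $P$. For $\gamma\in C$ write
$\gamma p=\sum_{b\in B}be_b$. Then, for all $n$,
\[
(\psi_i\gamma)(c^np)=\psi_i(c^n\gamma p)=\sum_b\psi_i(c^nb)\,e_b .
\]
So every sequence $(\eta\pi(c^np))_n$ lies in the small subspace of
$E^{\mathbb N}$ spanned by the sequences $(\psi_i(c^nb))_n$. If the
vectors $\pi(c^np)$ were independent for $n$ in an infinite set $I$,
this subspace would project onto $E^I$, which is not small.
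\end{proof}

For an $F$--$E$-bimodule $V$ consider the $E$--$E$-bimodule
$T(V)=V^*\otimes_FV$. Each $\varphi\in V^{**}$ gives a linear map
\[
\pi_\varphi:T(V)\to V,\qquad\chi\otimes v\mapsto\varphi(\chi)v,
\]
which is surjective when $\varphi\neq0$.

\begin{proposition}\label{bounded}
Suppose that $V$, $V^*$ and $V^{**}$ are small. Then $T(V)$ is small and
every $\pi_\varphi$ is controlled. If all elements of $E$ are bounded,
then $T(V)$ is algebraic.
\end{proposition}

\begin{proof}
A tensor product of small bimodules is small. The rule
$\psi\otimes\varphi\mapsto\psi\circ\pi_\varphi$ defines a right
$E$-linear map $V^*\otimes_FV^{**}\to T(V)^*$. Its image is small, so
each $\pi_\varphi$ is controlled.

Let $c\in E$ be bounded and let $p\in T(V)$. Lemma \ref{coefficients},
applied to the identity of $V^*$, shows that $c$ is locally finite on
$V^*$. So all $c^np$ lie in $A\otimes_FV$ for one finite-dimensional
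subspace $A\subseteq V^*$. Finitely many maps $\pi_\varphi$ are jointly
injective on $A\otimes_FV$. Apply Lemma \ref{coefficients} to each of
them.
\end{proof}

\section{Stable subspaces and iterated duals}\label{stable}

We keep the assumptions of Section \ref{algebraic} up to Theorem
\ref{string}. For a subspace $U$ of an $F$--$E$-bimodule $P$ put
\[
F_U=\{f\in F\mid fU\subseteq U\}.
\]
In general this is only a subring of $F$. If $P$ is algebraic, it is a
division subring. Indeed, let $0\neq f\in F_U$ and $u\in U$. The vectors
$f^nu$ span a finite-dimensional subspace of $U$ on which $f$ is
injective, hence bijective. So $f^{-1}u\in U$.

\begin{definition}
A family $\mathcal A$ of subspaces of $P$ is \emph{absorbing} if, for
all finite sets $X\subseteq P$ and $\Phi\subseteq F$, there is
$U\in\mathcal A$ with $X\subseteq U$ and $\Phi\subseteq F_U$.
\end{definition}

\begin{lemma}\label{cover}
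Let $P$ be algebraic, let $\mathcal A$ be absorbing, and let $Z$ be a
small subspace of $P^*$. Then $Z$ is a union of at most
$\kappa+|\mathcal A|$ sets $H$ with the following property: restriction
to some finite sum of members of $\mathcal A$ is injective on $H$.
\end{lemma}

\begin{proof}
Fix a basis of $Z$. Let $b=\{\psi_1,\dots,\psi_m\}$ be a finite subset
of it, and let $\mathcal U$ be a finite subset of $\mathcal A$. Put
\[
F_{\mathcal U}=F\cap\bigcap_{U\in\mathcal U}F_U,\qquad
H(b,\mathcal U)=\bigoplus_i\psi_iF_{\mathcal U},\qquad
K(b,\mathcal U)=H(b,\mathcal U)\cap\bigcap_{U\in\mathcal U}U^\perp .
\]
Since $U^\perp F_U\subseteq U^\perp$, the group $K(b,\mathcal U)$ is a
vector space over the division ring $F_{\mathcal U}$. Its dimension
$d(b,\mathcal U)$ is at most $m$. It is enough to show that the additive
groups $H(b,\mathcal U)$ with $d(b,\mathcal U)=0$ cover $Z$.

Let $\psi=\sum_i\psi_ix_i\in Z$. Among the sets $\mathcal U$ with all
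$x_i\in F_{\mathcal U}$, choose one for which $d(b,\mathcal U)$ is
minimal. Suppose that $K(b,\mathcal U)$ contains an element
$\chi=\sum_i\psi_iy_i\neq0$. Choose $U\in\mathcal A$ such that
$\chi(U)\neq0$ and all $x_i,y_i$ are in $F_U$. Put
$\mathcal U'=\mathcal U\cup\{U\}$.

The $\psi_i$ are independent over $F$. Hence elements of
$H(b,\mathcal U')$ that are independent over $F_{\mathcal U'}$ remain
independent over $F$. It follows that
$K(b,\mathcal U)\cap H(b,\mathcal U')$ has dimension at most
$d(b,\mathcal U)$ over $F_{\mathcal U'}$. This space contains $\chi$,
and its subspace $K(b,\mathcal U')$ does not. So
$d(b,\mathcal U')<d(b,\mathcal U)$, against the choice of $\mathcal U$.
\end{proof}

\begin{proposition}\label{diagonal}
Let $\lambda$ be an infinite regular cardinal. Let $P$ be an algebraic
$F$--$E$-bimodule which has a controlled map of rank at least $\lambda$.
Then every absorbing family of subspaces of $P$ of dimension less than
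$\lambda$ has at least $|E|$ members.
\end{proposition}

\begin{proof}
Composing with a projection, we get a controlled surjection
$\pi:P\to Y$, where $Y$ has a basis $(y_\beta)_{\beta<\lambda}$. Let
$Y_\beta$ be the span of the $y_\gamma$ with $\gamma<\beta$. Let
$Z\subseteq P^*$ be a small subspace containing all $\eta\circ\pi$.

Suppose that there is such a family with fewer than $|E|$ members. By
Lemma \ref{cover}, $Z$ is a union of fewer than $|E|$ sets $H$, each of
which restricts injectively to a subspace $U_H$ of dimension less than
$\lambda$. As $\lambda$ is regular,
$\pi(U_H)\subseteq Y_{\beta(H)}$ for some $\beta(H)<\lambda$.

We define $\eta\in Y^*$ by recursion. Suppose that $\eta$ is defined on
$Y_\beta$. For each $H$ with $\beta(H)=\beta$, there is at most one
$\eta_H\in Y^*$ which agrees with $\eta$ on $Y_\beta$ and satisfies
$\eta_H\circ\pi\in H$. Choose $\eta(y_\beta)\in E$ different from all
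the values $\eta_H(y_\beta)$. The resulting functional $\eta\circ\pi$
belongs to $Z$ and to no $H$. This is a contradiction.
\end{proof}

\begin{proposition}\label{exists}
Let $M$ be an $E$--$F$-bimodule such that $M$, $M^{**}$ and $M^{***}$
are small and $\dim M^*=\kappa$. Let $\lambda\leq\kappa$ be an infinite
regular cardinal. Then there is a small algebraic bimodule $P$, over
$(E,E)$ or over $(F,E)$, which has a controlled map of rank at least
$\lambda$.
\end{proposition}

\begin{proof}
Put $W=M^*$, an $F$--$E$-bimodule. If all elements of $E$ are bounded,
take $P=T(W)$ and $\pi_\varphi$ with $\varphi\neq0$, and use Proposition
\ref{bounded}. So assume that $E$ has an unbounded element. Then
$W^\circ$ is algebraic by Proposition \ref{unbounded}. Its dual is a
quotient of $W^*$, hence small. If $\dim W^\circ\geq\lambda$, take
$P=W^\circ$ and the identity map.

There remains the case where $V=W/W^\circ$ has dimension $\kappa$. Here
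$V$ has finite left dimension over $F$. Moreover $V^*$ embeds in $W^*$,
and $V^{**}$ is a quotient of $W^{**}$, so both are small. Let ${}^*V$
be the $E$--$F$-bimodule of left $F$-linear maps $V\to F$. It has finite
dimension, so ${}^*V\otimes_FV$ is small. The pairing
\[
\langle\psi\otimes v,\ \xi\otimes v'\rangle=\psi(\xi(v)v')
\]
identifies $T(V)$ with $({}^*V\otimes_FV)^*$ as an $E$--$E$-bimodule, as
one sees by using a finite left basis of $V$. By Proposition
\ref{unbounded}, the small bimodule $P=T(V)^\circ$ is algebraic. By
Proposition \ref{bounded}, each $\pi_\varphi$ restricts to a controlled
map on $P$. We must choose $\varphi$ with
$\dim\pi_\varphi(P)\geq\lambda$.

Let $B$ be a basis of $V$. Since $P$ is open, the formula for the
pairing gives, for each $b\in B$, a finite set $X_b\subseteq B$ such that
$\psi\otimes b\in P$ for all $\psi\in X_b^\perp$.

Suppose that $\lambda>\aleph_0$. Choose distinct $b_0,b_1,\dots\in B$.
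The sets $B_n=\{b\in B\mid b_n\notin X_b\}$ cover $B$, so some $B_n$ has
at least $\lambda$ elements. Let $\psi$ be the coordinate functional of
this $b_n$, and choose $\varphi$ with $\varphi(\psi)=1$. For $b\in B_n$
we have $\psi\otimes b\in P$ and $\pi_\varphi(\psi\otimes b)=b$, as
required.

Suppose that $\lambda=\aleph_0$. Since $V$ is infinite-dimensional,
$(V^*)^\circ\neq0$. Choose $\varphi$ not vanishing on $(V^*)^\circ$. For
a finite set $B'\subseteq B$, Lemma \ref{least} gives
$\psi\in\bigcap_{b\in B'}X_b^\perp$ with $\varphi(\psi)\neq0$. The
vectors $\varphi(\psi)b$ $(b\in B')$ are independent and lie in
$\pi_\varphi(P)$. So this space is infinite-dimensional.
\end{proof}

We can now prove the main result on bimodules. It makes no assumption on
the two division rings.

\begin{theorem}\label{string}
Let $M$ be a bimodule over division rings $E$ and $F$. Suppose that
$\kappa=\dim M^*$ is infinite and smaller than every measurable
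cardinal, and that $M$, $M^{**}$ and $M^{***}$ have dimension at most
$\kappa$. Then $|E|=|F|\geq2^\kappa$, and one of the following holds:
\begin{enumerate}[(a)]
\item $\kappa=\aleph_0$;
\item $\kappa$ is singular and $|E|=|F|=2^\kappa=\kappa^{\aleph_0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Say that $M^*$ is an $F$--$E$-bimodule. Then
\[
|E|^\kappa=|M^{**}|\leq\kappa+|F|\qquad\text{and}\qquad
|F|\leq|M^*|\leq\kappa+|E| .
\]
Hence $|E|=|F|=|E|^\kappa\geq2^\kappa$, and the assumptions of Section
\ref{algebraic} hold. Let $\kappa$ be uncountable.

Suppose that $\kappa$ is regular. Take $P$ from Proposition \ref{exists}
with $\lambda=\kappa$. It has a basis $(p_\alpha)_{\alpha<\kappa}$. Let
$P_\alpha$ be the span of the $p_\beta$ with $\beta<\alpha$. Given a
finite set $X$ of vectors and a finite set $\Phi$ of left scalars,
choose $\alpha_0<\alpha_1<\cdots<\kappa$ with $X\subseteq P_{\alpha_0}$
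and $\Phi P_{\alpha_n}\subseteq P_{\alpha_{n+1}}$. Then
$\alpha=\sup_n\alpha_n<\kappa$, and $P_\alpha$ is stable under $\Phi$.
So the $P_\alpha$ form an absorbing family with $\kappa<|E|$ members.
This contradicts Proposition \ref{diagonal}, so $\kappa$ is singular.

Now take $P$ from Proposition \ref{exists} with $\lambda=\aleph_1$. The
spans of the countable subsets of a basis of $P$ form an absorbing
family with at most $\kappa^{\aleph_0}$ members. Proposition
\ref{diagonal} gives $|E|\leq\kappa^{\aleph_0}\leq2^\kappa\leq|E|$.
\end{proof}

\section{Applications to Frobenius pairs}\label{frobenius}

Let $M$ be an $E$--$F$-bimodule and $M'$ an $F$--$E$-bimodule. We say
that $(-\otimes_EM,-\otimes_FM')$ is a \emph{Frobenius pair on
finite-dimensional spaces} if there are isomorphisms
\[
\Hom_F(X\otimes_EM,Y)\simeq\Hom_E(X,Y\otimes_FM'),
\]
\[
\Hom_E(Y\otimes_FM',X)\simeq\Hom_F(Y,X\otimes_EM),
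\]
natural in finite-dimensional $X_E$ and $Y_F$. Taking $X=E$ and $Y=F$,
one sees that this amounts to bimodule isomorphisms $M'\simeq M^*$ and
$M\simeq M'^*$. Such a pair is a Frobenius pair in the usual sense
exactly when $M$ and $M'$ are finite-dimensional.

\begin{corollary}
Let $\kappa$ be one of the following cardinals, and suppose that it is
smaller than every measurable cardinal.
\begin{enumerate}[(1)]
\item The maximum of $\dim M$ and $\dim M'$, for a Frobenius pair on
finite-dimensional spaces.
\item The right degree of an extension $E\subseteq F$ of division rings
such that $F\simeq\Hom_E(F_E,E_E)$ as $E$--$F$-bimodules.
\item The right dimension of an $E$-coring $\mathfrak C$ such that
$\mathfrak C\simeq\mathfrak C^*$ as $E$-bimodules.
\end{enumerate}
Then $\kappa\leq\aleph_0$, or $\kappa$ is singular and
$|E|=2^\kappa=\kappa^{\aleph_0}$.
\end{corollary}

\begin{proof}
In (1) we may assume by symmetry that $\kappa=\dim M'$, and Theorem
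\ref{string} applies to $M$. In (2) and (3), take $M=M'$ to be the
$E$-bimodule $F$ or $\mathfrak C$.
\end{proof}

\section{Applications to self-injective rings}\label{rings}

Let $R$ be a semiprimary ring with radical $J$. The \emph{length} of a
right module $X$ is the total number of simple summands of the
semisimple modules $XJ^m/XJ^{m+1}$. By the Schreier refinement theorem,
every finite filtration of $X$ with semisimple factors gives the same
cardinal. So if $R_R$ has length $\kappa$, then all its subquotients
have length at most $\kappa$, and every right ideal is generated by at
most $\kappa$ elements. If $R$ is right self-injective, it is QF exactly
when $\kappa$ is finite.

Suppose that $R$ is basic. Write $S=R/J=D_1\times\dots\times D_n$, with
division rings $D_i$ and corresponding orthogonal idempotents
$e_i\in R$. A \emph{layer} is a bimodule $L=I/I'$, where $I'\subseteq I$
are two-sided ideals with $JI+IJ\subseteq I'$. Its \emph{components} are
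the $D_i$--$D_j$-bimodules $e_iLe_j$. We write $l(I)$ for the left
annihilator of $I$. The following lemma is a form of the usual
annihilator duality; compare \cite{ANY,Iovanov}.

\begin{lemma}\label{layers}
Let $R$ be basic, semiprimary and right self-injective, and let $L=I/I'$
be a layer. Then $L^\dagger=l(I')/l(I)$ is a layer. Up to isomorphisms
between the $D_i$, its components are the duals of the components of
$L$.
\end{lemma}

\begin{proof}
The modules $e_iR$ are injective hulls of pairwise non-isomorphic simple
modules. So the socle $\Omega$ of $R_R$ is isomorphic to $S$ as a right
module. Left multiplication gives a ring homomorphism
$R\to\operatorname{End}(\Omega_R)\simeq S$, which is surjective because
$R_R$ is injective. It kills $J$, and so induces a surjective
endomorphism $\nu$ of the semisimple ring $S$. Thus $\nu$ is an
automorphism, and $\Omega$ is the bimodule $S$ with its left action
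twisted by $\nu$.

By injectivity, left multiplication also gives a bimodule isomorphism
\[
L^\dagger\simeq\Hom_R(L,R)=\Hom_S(L,\Omega).
\]
Hence $L^\dagger$ is $\Hom_S(L,S)=\bigoplus_{i,j}(e_iLe_j)^*$ with its
left action twisted by $\nu$. The lemma follows, since $\nu$ permutes
the factors $D_i$.
\end{proof}

\begin{theorem}\label{ring}
Let $R$ be a semiprimary right self-injective ring. Suppose that the
length $\kappa$ of $R_R$ is smaller than every measurable cardinal. Then
one of the following holds:
\begin{enumerate}[(a)]
\item $\kappa\leq\aleph_0$, and every right ideal of $R$ is countably
generated;
\item $\kappa$ is singular and $2^\kappa=\kappa^{\aleph_0}$.
\end{enumerate}
If (b) holds and $R$ is indecomposable as a ring, then $|R|=2^\kappa$.
\end{theorem}

\begin{proof}
We may assume that $\kappa$ is uncountable. Passing to the basic ring
changes neither the hypotheses nor the infinite cardinals $\kappa$ and
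$|R|$, so let $R$ be basic. By Lemma \ref{layers}, every component of a
layer has dimension at most $\kappa$, and so do all its iterated duals.
The layers
\[
(J^m/J^{m+1})^\dagger=l(J^{m+1})/l(J^m)
\]
are the factors of a finite filtration of $R$. So one of their finitely
many components has dimension $\kappa$. In other words, some
$J^m/J^{m+1}$ has a component $M$ with $\dim M^*=\kappa$. Theorem
\ref{string} gives (b), and shows that some $D_i$ has cardinality
$2^\kappa$.

If $e_iRe_j\neq0$, then some $V=e_i(J^m/J^{m+1})e_j$ is nonzero, and
\[
|D_i|\leq|V|\leq\kappa+|D_j|,\qquad|D_j|\leq|V^*|\leq\kappa+|D_i| .
\]
So $|D_i|=2^\kappa$ if and only if $|D_j|=2^\kappa$. When $R$ is
indecomposable, the pairs $(i,j)$ with $e_iRe_j\neq0$ connect all the
indices. Then every $D_i$ has cardinality $2^\kappa$, and so has $R$.
\end{proof}

The next statement needs no hypothesis on measurable cardinals.

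\begin{corollary}\label{countable}
Let $R$ be a semiprimary right self-injective ring. The following
conditions are equivalent:
\begin{enumerate}[(a)]
\item $J/J^2$ is generated as a right module by fewer than
$\aleph_\omega$ elements;
\item every right ideal of $R$ is countably generated.
\end{enumerate}
They hold whenever $|R|<2^{\aleph_\omega}$.
\end{corollary}

\begin{proof}
Clearly (b) implies (a). Assume (a). Since $J$ is nilpotent, generators
of $J/J^2$ lift to generators of the right ideal $J$. Their products of
length $m$ generate $J^m$. Hence $\kappa<\aleph_\omega$, and case (b) of
Theorem \ref{ring} cannot occur.

If $\kappa$ is infinite, some component $V$ of a layer of the basic ring
has dimension $\kappa$. Lemma \ref{layers} then gives
$|R|\geq|V^*|\geq2^\kappa$. So $|R|<2^{\aleph_\omega}$ forces
$\kappa<\aleph_\omega$.
\end{proof}

\begin{corollary}
Assume the generalized continuum hypothesis, and that there is no
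measurable cardinal. Then the right length of a semiprimary right
self-injective ring is finite or has countable cofinality.
\end{corollary}

\begin{proof}
Under this hypothesis $\kappa^{\aleph_0}=\kappa$ whenever $\kappa$ has
uncountable cofinality.
\end{proof}

\begin{remark}
The argument stops at $\kappa=\aleph_0$ for a definite reason. A
counterexample of countable length gives, by Propositions \ref{exists}
and \ref{diagonal}, an algebraic bimodule $P$ of countable dimension,
over division rings of cardinality $\mu\geq2^{\aleph_0}$, which has no
absorbing family of fewer than $\mu$ finite-dimensional subspaces. For
uncountable $\lambda$ we obtained stable subspaces by taking countable
unions. Finite-dimensional ones cannot be obtained in this way. We do
not know whether finitely many scalars act locally finitely on $P$
together, which is a question of Kurosh type. Nor do we know whether the
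stable subspaces could then be chosen from a small enough family.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ANY} P.~Ara, W.~K.~Nicholson and M.~F.~Yousif, \emph{A look at
the Faith conjecture}, Glasgow Math. J. \textbf{42} (2000), 391--404.

\bibitem{CGN} F.~Casta\~no Iglesias, J.~G\'omez-Torrecillas and
C.~N\u{a}st\u{a}sescu, \emph{Frobenius functors: applications}, Comm.
Algebra \textbf{27} (1999), 4879--4900.

\bibitem{Chase} S.~U.~Chase, \emph{On direct sums and products of
modules}, Pacific J. Math. \textbf{12} (1962), 847--854.

\bibitem{CH} J.~Clark and D.~V.~Huynh, \emph{A note on perfect
self-injective rings}, Quart. J. Math. Oxford \textbf{45} (1994),
13--17.

\bibitem{EM} P.~C.~Eklof and A.~H.~Mekler, \emph{Almost Free Modules},
revised edition, North-Holland, 2002.

\bibitem{Faith} C.~Faith, \emph{When self-injective rings are QF: a
report on a problem}, Centre de Recerca Matem\`atica, Barcelona, 1990.

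\bibitem{GSPK} T.~Gera, A.~Sharma, M.~K.~Patel and P.~Kanwar,
\emph{Endochain conditions on modules and $p$-quasi-Frobenius rings},
arXiv:2610.18492.

\bibitem{Iovanov} M.~C.~Iovanov, \emph{On semi-primary self-injective
rings and Faith's quasi-Frobenius conjecture}, Proc. Edinburgh Math.
Soc. \textbf{58} (2015), 219--229.

\bibitem{Jacobson} N.~Jacobson, \emph{Lectures in Abstract Algebra II.
Linear Algebra}, Van Nostrand, 1953.

\bibitem{Lawrence} J.~Lawrence, \emph{A countable self-injective ring is
quasi-Frobenius}, Proc. Amer. Math. Soc. \textbf{65} (1977), 217--220.

\bibitem{Morita} K.~Morita, \emph{Adjoint pairs of functors and
Frobenius extensions}, Sci. Rep. Tokyo Kyoiku Daigaku Sect. A \textbf{9}
(1965), 40--71.

\bibitem{NY} W.~K.~Nicholson and M.~F.~Yousif, \emph{Quasi-Frobenius
Rings}, Cambridge University Press, 2003.

\bibitem{Osofsky} B.~L.~Osofsky, \emph{A generalization of
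quasi-Frobenius rings}, J. Algebra \textbf{4} (1966), 373--387.

\bibitem{PD} S.~Peng and G.~Dai, \emph{Finite comparison and countable
injective hulls}, arXiv:2610.32544.

\bibitem{Z} M.~Zarouali-Darkaoui, \emph{Adjoint and Frobenius pairs of
functors for corings}, arXiv preprint, May 2005.

\end{thebibliography}

\end{document}
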